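\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Fol}{\textup{F\o l}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Non-uniform growth without amenable limits]{Non-uniform exponential growth\\ without amenable Cayley limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the markings of a group of exponential growth accumulate at a group of subexponential growth, then its exponential growth is non-uniform. Bartholdi and Erschler asked whether non-uniform exponential growth can occur in the absence of such a limit. We prove that it can. Every countable group embeds into a group that has $8$-markings with growth rates tending to $1$, and all of whose limits in the spaces of marked groups, on any number of generators, are non-amenable. In particular, a group can fail to be uniformly non-amenable without having an amenable limit. Our example is a common small cancellation quotient of finite extensions of right-angled Coxeter groups.
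\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper compares two ways of measuring how a finitely generated group depends on its generators: the \textit{uniformity} of its growth, and the \textit{limits} of its markings. We begin with the former. A \textit{$k$-marking} of a group $G$ is an ordered $k$-tuple $S$ that generates $G$. We write $B_S(r)$ for the ball of radius $r$ around the unit in the associated Cayley graph.

\begin{definition}
Let $G$ be a finitely generated group.
\begin{enumerate}[$(1)$]
\item The \textit{growth rate} of a marking $S$ is
\[
\omega(G;S)=\lim_{r\to\infty}|B_S(r)|^{1/r}=\inf_{r\geq 1}|B_S(r)|^{1/r}.
\]
The group $G$ has \textit{non-uniform exponential growth} if $\omega(G;S)>1$ for every $S$, but $\inf_S\omega(G;S)=1$.
\item The \textit{F\o lner constant} $\Fol(G;S)$ is the infimum of $|\partial_S\Phi|/|\Phi|$ over non-empty finite sets $\Phi\subseteq G$. Here $\partial_S\Phi$ consists of the elements of $\Phi$ that have a neighbor outside $\Phi$. The group $G$ is \textit{uniformly non-amenable} if $\inf_S\Fol(G;S)>0$.
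\end{enumerate}
\end{definition}

By taking balls for $\Phi$, one sees that
\begin{equation}\label{eq=Folner}
\Fol(G;S)\leq\omega(G;S)-1.
\end{equation}
The first groups of non-uniform exponential growth were constructed by J.~S.~Wilson \cite{Wilson}, in answer to a question of Gromov; see also \cite{Bartholdi}. Uniform versions of non-amenability were studied by D.~Osin \cite{OsinWeak} and by Arzhantseva--Burillo--Lustig--Reeves--Short--Ventura \cite{ABLRSV}.

We turn to limits. Let $\mathcal{G}(k)$ be Grigorchuk's \textit{space of $k$-marked groups} \cite{Grigorchuk}. It is compact in the \textit{Cayley topology}, which we recall in Subsection~\ref{subsection=Marked}.

\begin{definition}
A group $\Lambda$ is a \textit{Cayley limit} of $G$ if, for some $k$, there is a sequence $(T_i)_i$ of $k$-markings of $G$ such that $(G;T_i)$ converges in $\mathcal{G}(k)$ to a marking of $\Lambda$.
\end{definition}

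In the terminology of L.~Bartholdi and A.~Erschler \cite{BEOrder}, this means that $G$ \textit{preforms} $\Lambda$. The functions $\omega$ and $\Fol$ are upper semicontinuous on $\mathcal{G}(k)$. Hence a group of exponential growth with a Cayley limit of subexponential growth has non-uniform exponential growth. Likewise, a group with an amenable Cayley limit is not uniformly non-amenable. Bartholdi and Erschler used the first of these principles to embed every countable group into a group of non-uniform exponential growth. Among the open problems at the end of their paper, they asked whether the principle can be bypassed.

\begin{question}[Bartholdi--Erschler \cite{BEOrder}]\label{question=BE}
Is there a group of non-uniform exponential growth that has no Cayley limit of subexponential growth?
\end{question}

We answer this question in the affirmative, in the following stronger form.

\begin{theorem}[See Theorem~\ref{mtheorem=Main} and Corollary~\ref{mcorollary=Main}]\label{theorem=Intro}
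There exists a group of non-uniform exponential growth all of whose Cayley limits are non-amenable.
\end{theorem}

The earlier constructions closest to ours are the following. A.~Minasyan and Osin \cite{MinasyanOsin} built common quotients of countably many acylindrically hyperbolic groups. They pointed out that such a quotient inherits small growth rates and small F\o lner constants from all members of the family. R.~Sauer and E.~Schesler recently found families of groups whose growth rates decay as the dimension grows \cite{SSDecay}, and an acylindrically hyperbolic group of non-uniform exponential growth \cite{SSAcyl}. We also obtain small growth rates from a common quotient. Our contribution is the control of its limits, on which we make three comments.
\begin{enumerate}[$(a)$]
\item It is not enough to choose markings of small growth that converge to a non-amenable group. Question~\ref{question=BE} concerns \textit{all} markings of the group, of all sizes.
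\item Our obstruction to amenability comes from finite $3$-groups in which certain pairs satisfy no short relation. These cannot all be quotients of our group in a compatible way, because every marking would then contain a free pair. They are quotients only of the \textit{building blocks} of the group.
\item The obstruction does not come from a shortage of amenable subgroups: we can prescribe an arbitrary countable subgroup.
\end{enumerate}

\

\paragraph{\bf Notation and Conventions:} The unit of a group is $1$, and $[g,h]=ghg^{-1}h^{-1}$. Groups act on the left, and actions on metric spaces are by isometries. The closed $t$-neighborhood of a set $Y$ is $Y^{+t}$. The Gromov product is $(x,y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$. A space is \textit{$\delta$-hyperbolic} if $(x,z)_w\geq\min\{(x,y)_w,(y,z)_w\}-\delta$ for all $x,y,z,w$. We fix a non-principal ultrafilter $\U$ on $\mathbb{N}$, and ``almost every $i$'' refers to $\U$.

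\section{Precise statements of the results and the plan of the paper}

\begin{mthm}[Main Theorem]\label{mtheorem=Main}
For every countable group $K$, there exists a finitely generated group $G$ with the following properties.
\begin{enumerate}[$(1)$]
\item The group $G$ contains $K$ and a non-abelian free group.
\item There are $8$-markings $S_n$, $n\geq1$, of $G$ with $\lim_{n\to\infty}\omega(G;S_n)=1$.
\item Every Cayley limit of $G$ is non-amenable.
\end{enumerate}
\end{mthm}

\begin{mcor}\label{mcorollary=Main}
There exist continuum many pairwise non-isomorphic finitely generated groups $G$ for which both of the following hold.
\begin{enumerate}[$(1)$]
\item The group $G$ has non-uniform exponential growth, and it preforms no group of subexponential growth.
\item The group $G$ is not uniformly non-amenable, and it preforms no amenable group.
\end{enumerate}
\end{mcor}

We outline the proof. We fix a finite $3$-group $A$, and build linear groups $H_n$ with growth rates tending to $1$ and with surjections $H_n\to A$. For large $n$, two elements of $H_n$ whose images in $A$ do not commute satisfy no short relation. The group $G$ is a small cancellation quotient of a free product $\Gamma$ that has all the $H_n$ among its factors. Each $H_n$ maps onto $G$, and $G$ maps onto $A$.

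Suppose that $\Lambda$ is an amenable Cayley limit of $G$. We show that a large normal subgroup of $\Lambda$ almost fixes points of a hyperbolic space on which $G$ acts, and that it therefore lifts to an ultrapower of $\Gamma$. The map to $A$ confines the lift to a single $H_n$. Linearity of $H_n$ then produces a non-trivial amenable normal subgroup of $G$, and we show that there is none.

Sets of small displacement are lifted routinely in geometric small cancellation theory \cite{DelzantGromov,Coulon}. Displacement was related to uniform growth by Breuillard--Fujiwara \cite{BF}, and for small cancellation quotients by Legaspi--Steenbock \cite{LS}. Our growth estimate for $H_n$ follows the method of inverted orbits of \cite{BEGrowth}, together with the idea from \cite{BEOrder} of placing generators far apart so that their interaction is hidden.

\

\paragraph{\bf Organization of the paper:} Section~\ref{section=Preliminaries} lists the background results that we use. Section~\ref{section=Key} contains the key step, which concerns amenable subgroups of ultrapowers. In Section~\ref{section=Blocks} we construct the groups $H_n$. In Section~\ref{section=Quotient} we construct $G$ and prove $(1)$ and $(2)$ of Theorem~\ref{mtheorem=Main}. Item $(3)$ and Corollary~\ref{mcorollary=Main} are proved in Section~\ref{section=Limits}.

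\section{Preliminaries}\label{section=Preliminaries}

\subsection{Marked groups and ultrapowers}\label{subsection=Marked}
A sequence $(G_i;T_i)$ converges to $(\Lambda;T)$ in $\mathcal{G}(k)$ if, for each word $r$ in $k$ letters and all large $i$, the equality $r(T_i)=1$ is equivalent to $r(T)=1$.

The \textit{ultrapower} $G^{\U}$ is the group of sequences $g=(g_i)_i$ in $G$, modulo equality for almost every $i$. If $(G;T_i)$ converges to $(\Lambda;T)$, then $\Lambda$ is isomorphic to the subgroup of $G^{\U}$ generated by the $k$-tuple $(T_i)_i$. We always make this identification.

\subsection{Isometries of hyperbolic spaces}
Let $Z$ be a $\delta$-hyperbolic space and $g$ an isometry of $Z$. For $x,x',y\in Z$, the four-point condition gives
\[
d(y,gy)+d(x,x')\leq\max\{d(y,x)+d(gy,x'),\ d(y,x')+d(gy,x)\}+2\delta.
\]
Since $d(gy,x)\leq d(y,x)+d(gx,x)$, and similarly for $x'$, we obtain
\begin{equation}\label{eq=Convexity}
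d(gy,y)\leq\max\{d(gx,x),d(gx',x')\}+2(x,x')_y+2\delta.
\end{equation}

The next proposition collects standard facts. Properness of $Z$ is not needed for any of them.

\begin{proposition}\label{proposition=Hyperbolic}
There is an absolute constant $c\geq10$ such that the following hold for every $\delta>0$ and every $\delta$-hyperbolic length space $Z$.
\begin{enumerate}[$(1)$]
\item Let $B$ be a finite set of isometries such that $\langle B\rangle$ has no loxodromic element, or let $B$ be a group of isometries with bounded orbits. Then some $z\in Z$ satisfies $d(bz,z)\leq c\delta$ for all $b\in B$.
\item If an amenable group acts on $Z$ with unbounded orbits, then its limit set in $\partial Z$ has one or two points.
\item If an amenable group acts on $Z$ and fixes a point of $\partial Z$, then its commutator subgroup has no loxodromic element.
\item Let $\lambda\geq0$ and $p,q\in Z$ with $d(p,q)\geq100(\lambda+c\delta)$. Then there is $z\in Z$ such that $d([g,h]z,z)\leq c\delta$ for all isometries $g,h$ that move both $p$ and $q$ by at most $\lambda$.
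\item Let $p\colon\mathbb{R}\to Z$ satisfy $\frac12|s-t|\leq d(p(s),p(t))\leq|s-t|$ whenever $|s-t|\leq c\delta$. Then $p$ is a quasi-geodesic with constants depending only on $\delta$, and $(p(s),p(u))_{p(t)}\leq c\delta$ for $s\leq t\leq u$.
\end{enumerate}
\end{proposition}

For $(1)$, see \cite[Theorem~1.4]{BF} and the quasi-centers of \cite[Chapter~III.$\Gamma$.3]{BH}. Item $(2)$ follows from Gromov's classification of actions, and $(3)$ holds because the Busemann quasicharacter of an amenable group is a homomorphism; see \cite[Section~3]{CCMT} for both. Item $(4)$ is Paulin's commutator estimate \cite{Paulin}: up to a bounded multiple of $\delta$, both $g$ and $h$ translate the middle part of $[p,q]$, and $z$ is the midpoint. Item $(5)$ is the stability of local quasi-geodesics \cite[Chapter~3]{CDP}.

These references treat geodesic spaces. To reduce to that case, join every two points of $Z$ at distance less than $\delta$ by an edge of length $\delta$. All isometries of $Z$ act on the resulting graph, and distances between points of $Z$ change by at most $\delta$.

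\subsection{Geometric small cancellation}\label{subsection=SC}
Let $\Gamma$ act on a $\delta$-hyperbolic geodesic space $(X,d)$. Let $\mathcal{Y}$ be a $\Gamma$-invariant set of geodesic lines. Assume that the stabilizer of each $Y\in\mathcal{Y}$ is infinite cyclic and acts on $Y$ by translations. Let $N$ be the normal subgroup generated by these stabilizers. Let $\mathrm{inj}(\mathcal{Y})$ be the infimum of the translation lengths of their generators, and set
\[
\Delta(\mathcal{Y})=\sup_{Y\neq Y'}\mathrm{diam}\,(Y^{+5\delta}\cap Y'^{+5\delta}).
\]

For $\rho\geq1$, the \textit{cone-off} $(\dot X,\dot d)$ is obtained by attaching to $X$ a hyperbolic cone of radius $\rho$ along each $Y\in\mathcal{Y}$. Each apex is at distance $\rho$ from $X$, and distinct apices are at distance at least $2\rho$. For $x,y\in X$, the distance $\dot d(x,y)$ is the infimum of the costs of finite chains of points of $X$ from $x$ to $y$. A step between points at distance $t$ costs $t$ in general. It costs $\mu(t)\leq t$ if the two points lie on a common line of $\mathcal{Y}$, where
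\[
\sinh\frac{\mu(t)}2=\sinh\rho\cdot\sin\Bigl(\frac12\min\Bigl\{\pi,\frac t{\sinh\rho}\Bigr\}\Bigr).
\]
We need only the resulting bound
\begin{equation}\label{eq=Mu}
\mu(t)\geq\tfrac12\min\{t,1\}.
\end{equation}
The group $\Gamma/N$ acts on the orbit space $\bar X=\dot X/N$. We write $\bar x$ for the image of $x\in\dot X$, and set $\bar d(\bar x,\bar y)=\inf_{\gamma\in N}\dot d(x,\gamma y)$.

\begin{theorem}[Small cancellation theorem; {\cite{DelzantGromov}, \cite[Section~4]{Coulon}, \cite[Section~5]{DGO}}]\label{theorem=SC}
There are absolute constants $\delta_1>0$ and $\rho_0\geq1$ such that for every $\rho\geq\rho_0$, there exist $\delta_0,\Delta_0,\tau_0>0$ with the following property. If $\delta\leq\delta_0$, $\Delta(\mathcal{Y})\leq\Delta_0$ and $\mathrm{inj}(\mathcal{Y})\geq\tau_0$, then
\begin{enumerate}[$(1)$]
\item $(\bar X,\bar d)$ is a $\delta_1$-hyperbolic length space;
\item if $x\in\dot X$ is at distance at least $\rho/2$ from every apex, then $\dot d(\gamma x,x)\geq\rho/5$ for all $\gamma\in N\setminus\{1\}$.
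\end{enumerate}
\end{theorem}

In this theorem the action need not be proper, and $\mathcal{Y}$ may have infinitely many orbits.

\section{Key to the proof: Amenable subgroups of ultrapowers}\label{section=Key}

\subsection{Almost fixed points in hyperbolic spaces}
For a group $\Lambda$, let $\Lambda^*$ be the subgroup generated by all $[g^2,h^2]$ with $g,h\in\Lambda$, and let $\Lambda^{**}=(\Lambda^*)^*$. These subgroups are characteristic, and their formation commutes with surjective homomorphisms. For a finite group of odd order, they are the first and second derived subgroups.

\begin{proposition}\label{proposition=Key}
Let $G$ act on a $\delta$-hyperbolic length space $Z$, where $\delta>0$. Let $\Lambda\leqslant G^{\U}$ be finitely generated and amenable. Then there is a sequence $(z_i)_i$ in $Z$ such that every $b\in\Lambda^{**}$ satisfies $d(b_iz_i,z_i)\leq2c\delta$ for almost every $i$.
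\end{proposition}

\begin{proof}
\textit{Step 1. For each finite $B\subseteq\Lambda^*$, there is $(z_i)_i$ with $\lim_{\U}d(b_iz_i,z_i)<\infty$ for all $b\in B$.}

Let $T$ be a finite generating set of $\Lambda$, and set $L_i=\inf_{z}\max_{t\in T}d(t_iz,z)$. Choose $p_i\in Z$ attaining this infimum up to an error of $1$. If $\lim_{\U}L_i<\infty$, take $z_i=p_i$.

Otherwise, $\Lambda$ acts on the pointed ultralimit of $(Z,d/L_i,p_i)$, which is a complete $\mathbb{R}$-tree with base point $p$. Each point of this tree is moved by at least $1$ by some element of $T$, so the orbits are unbounded. By $(2)$ of Proposition~\ref{proposition=Hyperbolic}, all squares in $\Lambda$ fix a common end $\xi$.

Choose squares $g^{(1)},\dots,g^{(r)}$ such that the commutators $[g^{(j)},g^{(l)}]$ generate a subgroup containing $B$. Take $\lambda>\max_jd(g^{(j)}p,p)$, and let $q=(q_i)_i$ be the point of the ray $[p,\xi)$ at distance $200\lambda$ from $p$. As $g^{(j)}$ fixes $\xi$, it moves $q$ no more than it moves $p$. Hence, for almost every $i$, item $(4)$ of Proposition~\ref{proposition=Hyperbolic} applies to $p_i$, $q_i$ and $\lambda L_i$. It yields a point $z_i$ moved by at most $c\delta$ by all $[g^{(j)}_i,g^{(l)}_i]$. This proves Step 1.

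\textit{Step 2. For each finite $B\subseteq\Lambda^{**}$, there is $(z_i)_i$ with $\lim_{\U}d(b_iz_i,z_i)\leq c\delta$ for all $b\in B$.}

Choose a finitely generated $\Lambda_1\leqslant\Lambda^*$ with $B\subseteq\Lambda_1^*$. By Step 1, $\Lambda_1$ acts on a pointed ultralimit $Z_{\U}$ of $Z$ taken \textit{without} rescaling. This space is geodesic and $\delta$-hyperbolic. Either the orbits of $\Lambda_1$ are bounded, or the subgroup generated by its squares fixes a point of $\partial Z_{\U}$. In both cases $\Lambda_1^*$ has no loxodromic element; in the second case we use $(3)$ of Proposition~\ref{proposition=Hyperbolic}. Now apply $(1)$ of that proposition to $B$ and $Z_{\U}$.

\textit{Step 3.} Exhaust $\Lambda^{**}$ by finite sets $B_0=\emptyset\subseteq B_1\subseteq B_2\subseteq\cdots$, and fix a representing sequence for each element. For each $i$, let $m(i)$ be the largest $m\leq i$ for which some $z\in Z$ satisfies $d(b_iz,z)\leq2c\delta$ for all $b\in B_m$. Let $z_i$ be such a point. By Step 2, $\lim_{\U}m(i)=\infty$, and the assertion follows.
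\end{proof}

\subsection{Free products}

\begin{lemma}\label{lemma=FreeProduct}
Let $\Gamma$ be a free product of countably many groups. Assume that $\gamma^{(1)},\dots,\gamma^{(r)}\in\Gamma^{\U}$ generate an amenable group. Then, for almost every $i$, the group $\Gamma_i=\langle\gamma^{(1)}_i,\dots,\gamma^{(r)}_i\rangle$ is conjugate into a factor, infinite cyclic, or infinite dihedral.
\end{lemma}

\begin{proof}
Consider the Bass--Serre tree of $\Gamma$, whose edge stabilizers are trivial. Suppose that $\Gamma_i$ is of none of the three types. Then it fixes no vertex and preserves no line. By Serre's lemma \cite[I.6.5]{Serre}, some generator, or some product of two generators, is a hyperbolic element $g$. Let $\ell$ be its translation length.

Some generator $s$ does not preserve the axis of $g$; set $h=sgs^{-1}$. The axes of $g$ and $h$ share at most $\ell$ edges. Indeed, otherwise $h^{\pm1}g$ would fix an edge and hence be trivial. By ping-pong, $g^2$ and $h^2$ freely generate a free group of rank $2$.

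There are only finitely many possibilities for this pair of words. If the above happened for almost every $i$, then one fixed pair of words in the $\gamma^{(j)}$ would be free in $\Gamma^{\U}$, contrary to amenability.
\end{proof}

\section{The building blocks}\label{section=Blocks}

\subsection{Finite $3$-groups without short relations}
Let $\widehat F$ be the free pro-$3$ group of rank $2$. It is not solvable, so it has a finite quotient $A$ whose second derived subgroup is non-abelian. We fix $A$ for the rest of the paper; thus
\begin{equation}\label{eq=A}
A^{**}\textrm{ is non-abelian.}
\end{equation}
Write $\widehat F$ as the inverse limit of a tower $A\twoheadleftarrow Q_1\twoheadleftarrow Q_2\twoheadleftarrow\cdots$ of finite quotients.

\begin{lemma}\label{lemma=Girth}
For every non-trivial reduced word $r$ in two letters, there is $n(r)$ with the following property. If $n\geq n(r)$ and the images of $u,v\in Q_n$ in $A$ do not commute, then $r(u,v)\neq1$.
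\end{lemma}

\begin{proof}
Otherwise, compactness provides non-commuting $u,v\in\widehat F$ with $r(u,v)=1$. Closed subgroups of free pro-$3$ groups are free pro-$3$ \cite[Section~7.7]{RZ}. Hence the closed subgroup generated by $u$ and $v$ is free pro-$3$ of rank $2$, with basis $u,v$. Since free groups are residually $3$-finite, it follows that $r(u,v)\neq1$, a contradiction.
\end{proof}

\subsection{Small growth with a prescribed finite quotient}
We need acylindrically hyperbolic groups of small growth rate, as in \cite{SSAcyl}, that are in addition linear and have a prescribed finite quotient.

Let $\mathfrak{G}=\langle\mathsf a,\mathsf b,\mathsf c\rangle$ be the first Grigorchuk group. It acts transitively on $\Omega=\{0,1\}^m$ for each $m$. In the Schreier graph, each vertex has at most two neighbors other than itself. Let $\xi=11\cdots1\in\Omega$. By the estimate on inverted orbits in \cite[Section~4]{BEGrowth}, there are $C>0$ and $\theta<1$, independent of $m$, such that
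\begin{equation}\label{eq=Inverted}
|\{g_1g_2\cdots g_j\xi:0\leq j\leq\ell\}|\leq C\ell^{\theta}\quad\textrm{for all $\ell\geq1$ and $g_1,\dots,g_\ell\in\{1,\mathsf a,\mathsf b,\mathsf c\}$.}
\end{equation}
(The estimate is proved there for the ray $111\cdots$, and it passes to truncations.)

\begin{proposition}\label{proposition=Blocks}
Let $Q$ be a $2$-generated finite group and let $\epsilon>0$. Then there is a group $H$ with the following properties.
\begin{enumerate}[$(1)$]
\item The group $H$ is linear over $\mathbb{R}$ and surjects onto $Q$.
\item It is acylindrically hyperbolic and has no non-trivial finite normal subgroup.
\item It has an $8$-marking $S$ with $\omega(H;S)\leq1+\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m\geq3$ and $\Sigma=\Omega\times\{0,1\}$. We call the sets $\{x\}\times\{0,1\}$ \textit{columns}. Let $E$ be the set of all two-element subsets of $\Sigma$, and let $V=E\times Q$. Let $W$ be the right-angled Coxeter group on $V$ in which $(e,q)$ and $(e',q')$ commute unless $|e\cap e'|=1$. The finite group $F=\Sym(\Sigma)\times Q$ acts faithfully and transitively on $V$, and it preserves the commutation relations. Set
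\[
H=W\rtimes F.
\]
Item $(1)$ holds because Coxeter groups are linear over $\mathbb{R}$.

We prove $(2)$. The graph of non-commuting pairs in $V$ is connected and contains a triangle. Hence $W$ is irreducible, infinite and non-affine. By \cite{CF}, it contains a rank one isometry of its Davis complex. The group $H$ acts properly on this proper $\mathrm{CAT}(0)$ space and is not virtually cyclic. Therefore it is acylindrically hyperbolic; see \cite{Sisto} and \cite[Section~8]{OsinAcyl}.

Let $D$ be a finite normal subgroup of $H$. An infinite irreducible Coxeter group has no non-trivial finite normal subgroup, so $D\cap W=\{1\}$ and $D$ centralizes $W$. Since $F$ acts faithfully on the abelianization $(\mathbb{Z}/2\mathbb{Z})^V$ of $W$, it follows that $D\leqslant W$. Thus $D=\{1\}$.

We prove $(3)$. Set $\ell=2^{m-2}$, and let $\Omega'$ be the set of points of $\Omega$ at distance greater than $\ell$ from $\xi$ in the Schreier graph. Let $\mathfrak G$ act on $\Sigma$ through the first coordinate. Let $y_1,y_2$ generate $\Sym(\Omega'\times\{0,1\})\leqslant\Sym(\Sigma)$, and let $q_1,q_2$ generate $Q$. Let $e_0$ be the column over $\xi$, and let $v_0=(e_0,1)\in V$. Set
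\[
S=(\mathsf a,\mathsf b,\mathsf c,y_1,y_2,q_1,q_2,v_0).
\]

We first check that $S$ generates $H$. As $2\ell+3<2^m$, some $x\in\Omega$ is at distance greater than $\ell+1$ from $\xi$. For $g\in\mathfrak G$ and $s\in\{\mathsf a,\mathsf b,\mathsf c\}$, the group $\langle S\rangle$ then contains every permutation supported on $\{gx,gsx\}\times\{0,1\}$. These sets form a connected cover of $\Sigma$, so $\langle S\rangle$ contains $\Sym(\Sigma)$. Hence it contains $F$, and then all of $V$.

Now consider a word of length at most $\ell$ in $S^{\pm1}$. Moving the letters from $F$ to the right, we write it as $v_1\cdots v_rf$ with $f\in F$. Here $v_j=f_jv_0f_j^{-1}\in V$, where $f_j$ is the product of the letters from $F$ that precede the $j$-th occurrence of $v_0$.

Apply the letters of $f_j$ to $e_0$ one at a time, from right to left. At every stage we have a column over a point within distance $\ell$ of $\xi$, and $y_1,y_2$ fix such a column. Therefore $f_je_0$ is a column over the set in \eqref{eq=Inverted}, formed from our word by replacing all letters other than $\mathsf a,\mathsf b,\mathsf c$ with $1$. Two columns are either equal or disjoint. Hence the $v_j$ are commuting involutions, and at most $R=C\ell^\theta|Q|$ of them are distinct.

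Thus each element of $B_S(\ell)$ is a product of at most $R$ elements of $V$ and one element of $F$. Since $F$ preserves $V$, we obtain $|B_S(j\ell)|\leq|F|(|V|+1)^{jR}$ for all $j\geq1$. Consequently
\[
\log\omega(H;S)\leq C|Q|\,2^{-(1-\theta)(m-2)}\log\bigl(4^{m+1}|Q|\bigr).
\]
The right-hand side tends to $0$ as $m\to\infty$.
\end{proof}

For each $n\geq1$, we fix $(H_n;S_n)$ as in Proposition~\ref{proposition=Blocks} for $Q=Q_n$ and $\epsilon=1/n$. Let $\varphi_n\colon H_n\twoheadrightarrow Q_n\twoheadrightarrow A$ be the composite.

\section{From the building blocks to a common quotient}\label{section=Quotient}

\subsection{Long geodesics with small overlaps}

\begin{lemma}\label{lemma=Words}
Let $n\geq1$, let $a_1,\dots,a_k\in A$, and let $\eta,\tau>0$. Then there exist a rescaled Cayley graph $X_n$ of $H_n$, with respect to a possibly infinite generating set, elements $w_j\in H_n$ with $\varphi_n(w_j)=a_j$, and geodesics $p_j$ in $X_n$ from $1$ to $w_j$, such that the following hold.
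\begin{enumerate}[$(1)$]
\item The space $X_n$ is $\eta$-hyperbolic, its edges have length at most $\eta$, and $d(1,s)\leq\eta$ for all $s\in S_n$.
\item Each $p_j$ has length at least $\tau$.
\item If $g\in H_n$ and $p_j\cap(gp_{j'})^{+10\eta}$ has diameter greater than $41\eta$, then $j=j'$ and $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a hyperbolic Cayley graph on which $H_n$ acts acylindrically and non-elementarily \cite{OsinAcyl}. Fix an integer $m>1+4\tau/\eta$. Since $H_n$ has no non-trivial finite normal subgroup, it contains pairwise non-commensurable loxodromic elements $f_{j,l}$, for $1\leq j\leq k$ and $1\leq l\leq m$, each of which generates its own maximal elementary subgroup. Their cosets are \textit{geometrically separated}: for each $t$, the diameters of the sets
\[
x\langle f_{j,l}\rangle\cap(x'\langle f_{j',l'}\rangle)^{+t}
\]
are uniformly bounded, except when $(j,l)=(j',l')$ and the two cosets coincide. For these facts, see \cite[Section~5]{Hull} and \cite[Section~6]{DGO}.

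Let $M$ be large. Below, $O(1)$ denotes a quantity bounded independently of $M$ and $g$. Choose positive multiples $e_{j,l}$ of $|A|$ with $d(1,f_{j,l}^{e_{j,l}})=M+O(1)$. Fix $x_{j,0}\in\varphi_n^{-1}(a_j)$ independently of $M$, and set
\[
x_{j,l}=x_{j,l-1}f_{j,l}^{e_{j,l}},\qquad w_j=x_{j,m}.
\]
Then $\varphi_n(w_j)=a_j$. We call $\{x_{j,l-1}f_{j,l}^e:0\leq e\leq e_{j,l}\}$ the \textit{$l$-th leg} of $w_j$. The Gromov products at the corners between consecutive legs are $O(1)$. Hence a geodesic $p_j$ from $1$ to $w_j$ has length $mM+O(1)$, and it follows the legs in order at distance $O(1)$.

Let $\Pi$ be the set of all nearest points on $p_j$ to points of $gp_{j'}$. We claim that, for large $M$, the inequality $\mathrm{diam}\,\Pi\geq4M$ forces $j=j'$ and $g=1$. Indeed, by hyperbolicity, a subsegment of $p_j$ of length $4M-O(1)$ then lies within $O(1)$ of $gp_{j'}$. So do two consecutive legs of $w_j$, say the $l$-th and the $(l+1)$-st. For each of these two legs, at least a fraction $1/m$ of its points lie within $O(1)$ of the $g$-translate of a single leg of $w_{j'}$. By geometric separation, $j=j'$, and $g$ preserves both $x_{j,l}\langle f_{j,l}\rangle$ and $x_{j,l}\langle f_{j,l+1}\rangle$. Therefore
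\[
x_{j,l}^{-1}gx_{j,l}\in\langle f_{j,l}\rangle\cap\langle f_{j,l+1}\rangle=\{1\},
\]
which proves the claim.

Finally, multiply the metric by $\eta/(4M)$. For large $M$, items $(1)$ and $(2)$ hold. Each point of $p_j\cap(gp_{j'})^{+10\eta}$ lies within $20\eta$ of $\Pi$, so $(3)$ follows from the claim.
\end{proof}

\subsection{Definition of the group}\label{subsection=Definition}
We fix the constants
\[
\kappa=10c\delta_1\quad\textrm{and}\quad\rho=\max\{\rho_0,1000\kappa\}.
\]
Let $\delta_0,\Delta_0,\tau_0$ be given by Theorem~\ref{theorem=SC} for this $\rho$, and set
\[
\eta=\min\{1,\kappa,\delta_0,\Delta_0/100\}\quad\textrm{and}\quad\tau=\max\{\tau_0,100\}.
\]

Let $H_{-1}$ be a finitely generated group containing $K$, with a marking $S_{-1}$. Let $H_0$ be the free group with basis $S_0=(\alpha,\beta)$. Set
\[
\Gamma=H_{-1}\ast H_0\ast H_1\ast H_2\ast\cdots.
\]
Let $\varphi\colon\Gamma\twoheadrightarrow A$ be trivial on $H_{-1}$ and $H_0$, and equal to $\varphi_n$ on $H_n$ for $n\geq1$.

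Let $J$ be the set of triples $j=(m,n,s)$ such that $s\neq1$ is an entry of $S_m$, and
\[
(m,n)\in\{(-1,1),(0,1)\}\quad\textrm{or}\quad m,n\geq1\textrm{ with }|m-n|=1.
\]
For each $n\geq1$, only finitely many triples have middle entry $n$. Apply Lemma~\ref{lemma=Words} to these triples, with $a_j=\varphi(s)^{-1}$. We obtain $X_n$, together with $w_j\in H_n$ and $p_j$ for each such $j$. For $j=(m,n,s)$, set $r_j=w_js$. Define
\[
N=\langle\!\langle r_j:j\in J\rangle\!\rangle,\qquad \pi\colon\Gamma\twoheadrightarrow G=\Gamma/N.
\]
The relators for a pair $(m,n)$ give $\pi(H_m)\leqslant\pi(H_n)$. Hence
\begin{equation}\label{eq=Onto}
\pi(H_n)=G\quad\textrm{for every }n\geq1.
\end{equation}
Moreover $\varphi(r_j)=1$, so $\varphi$ induces a surjection $G\twoheadrightarrow A$. We denote it by $\varphi$ as well.

\subsection{Verification of the small cancellation condition}
Let $X_0$ be the Cayley tree of $H_0$ with edges of length $\eta$. Let $X_{-1}$ be the complete graph on $H_{-1}$ with edges of length $\eta/2$; it has diameter at most $\eta$. Let $X$ be the Cayley graph of $\Gamma$ with respect to the union of the generating sets that define the $X_n$, $n\geq-1$, with the same edge lengths. Write $o$ for the vertex $1$.

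We call the translates $\gamma X_n$ \textit{pieces}. They are glued to one another at vertices, in the pattern of the Bass--Serre tree. This has three consequences.
\begin{itemize}
\item The space $X$ is geodesic and $\eta$-hyperbolic, since both properties are preserved by one-point unions.
\item Each piece $P$ has a $1$-Lipschitz retraction $\mathrm{pr}_P\colon X\to P$ that is constant on every other piece.
\item A concatenation of non-degenerate geodesics in pieces is a geodesic, provided that consecutive pieces are distinct.
\end{itemize}

For $j=(m,n,s)$, extend $p_j$ by a geodesic from $w_j$ to $r_j$ in $w_jX_m$. The $\langle r_j\rangle$-translates of this path form a geodesic line $Y_j$. It alternates between \textit{long segments} $r_j^ep_j$, of length at least $\tau$, and \textit{short segments}, of length at most $\eta$. Set $\mathcal{Y}=\{\gamma Y_j:\gamma\in\Gamma,\ j\in J\}$. For $Y\in\mathcal{Y}$ and a piece $P$, the set $\mathrm{pr}_P(Y)$ is either a point or a single long or short segment of $Y$.

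\begin{lemma}\label{lemma=Overlap}
If $(\gamma Y_j)^{+5\eta}\cap(\gamma'Y_{j'})^{+5\eta}$ has diameter greater than $93\eta$, then $j=j'$ and $\gamma\langle r_j\rangle=\gamma'\langle r_j\rangle$.
\end{lemma}

\begin{proof}
There are $y_1,y_2\in\gamma Y_j$ and $y_1',y_2'\in\gamma'Y_{j'}$ with $d(y_1,y_2)>83\eta$ and $d(y_l,y_l')\leq10\eta$ for $l=1,2$. The part of $\gamma Y_j$ between $y_1$ and $y_2$ meets some long segment $\gamma r_j^ep_j$ in a subsegment of length greater than $41\eta$. Let $P$ be the piece containing it. The endpoints of this subsegment are $\mathrm{pr}_P(y_1)$ and $\mathrm{pr}_P(y_2)$.

The points $\mathrm{pr}_P(y_1')$ and $\mathrm{pr}_P(y_2')$ lie within $10\eta$ of these endpoints, so they are more than $21\eta$ apart. Hence they lie on a long segment $\gamma'r_{j'}^{e'}p_{j'}\subseteq P$. By $(3)$ of Lemma~\ref{lemma=Words}, $j=j'$ and $\gamma r_j^e=\gamma'r_j^{e'}$.
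\end{proof}

By Lemma~\ref{lemma=Overlap}, the stabilizer of $Y_j$ is $\langle r_j\rangle$, and $\Delta(\mathcal{Y})\leq\Delta_0$ for $\delta=\eta$. Also $\mathrm{inj}(\mathcal{Y})\geq\tau_0$. Thus Theorem~\ref{theorem=SC} applies, and $G$ acts on the $\delta_1$-hyperbolic space $\bar X$.

\begin{lemma}\label{lemma=Tree}
The following hold.
\begin{enumerate}[$(1)$]
\item If $P$ is a translate of $X_0$, then $d(\mathrm{pr}_P(x),\mathrm{pr}_P(y))\leq2\dot d(x,y)$ for all $x,y\in X$.
\item The map $X_0\to\bar X$ is a quasi-isometric embedding, and $(\alpha^{-e}\bar o,\alpha^e\bar o)_{\bar o}\leq c\delta_1$ for all $e\geq0$.
\item No non-empty finite subset of $\partial\bar X$ is $G$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
No long segment lies in $P$. Hence $\mathrm{pr}_P(Y)$ has diameter at most $\eta\leq1$ for every $Y\in\mathcal{Y}$. For $x,y\in Y$, inequality \eqref{eq=Mu} gives
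\[
d(\mathrm{pr}_P(x),\mathrm{pr}_P(y))\leq\min\{d(x,y),1\}\leq2\mu(d(x,y)).
\]
Summing along chains, we obtain $(1)$.

By $(2)$ of Theorem~\ref{theorem=SC}, we have $\bar d(\bar x,\bar y)=\dot d(x,y)$ whenever $x,y\in X$ and $d(x,y)\leq\rho/10$. Together with $(1)$, this shows that the image in $\bar X$ of each geodesic line of $X_0$ satisfies the hypothesis of $(5)$ of Proposition~\ref{proposition=Hyperbolic}. Item $(2)$ follows. In particular, $\alpha$ and $\beta$ act on $\bar X$ as loxodromic isometries with disjoint pairs of fixed points, which gives $(3)$.
\end{proof}

\begin{proof}[Proof of $(1)$ and $(2)$ of Theorem~$\ref{mtheorem=Main}$]
Every element of $H_{-1}$ moves $o$ by less than $\rho/5$. By $(2)$ of Theorem~\ref{theorem=SC}, the map $\pi$ is therefore injective on $H_{-1}\supseteq K$. It is injective on $H_0$ by $(2)$ of Lemma~\ref{lemma=Tree}. By \eqref{eq=Onto}, $\pi(S_n)$ is an $8$-marking of $G$ for each $n\geq1$, and
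\[
1\leq\omega(G;\pi(S_n))\leq\omega(H_n;S_n)\leq1+1/n.\qedhere
\]
\end{proof}

\section{From amenable Cayley limits back to the building blocks}\label{section=Limits}

\subsection{Lifting elements of small displacement}
Let $g\in G$ and $y\in\dot X$. A \textit{short lift of $g$ at $y$} is an element $\gamma\in\pi^{-1}(g)$ with $\dot d(\gamma y,y)<4\kappa$.

\begin{lemma}\label{lemma=ShortLift}
Let $g\in G\setminus\{1\}$ and $y\in\dot X$ satisfy $\bar d(g\bar y,\bar y)\leq3\kappa$.
\begin{enumerate}[$(1)$]
\item Each element of $G$ has at most one preimage in $\Gamma$ that moves $y$ by less than $\rho/10$.
\item The element $g$ has a unique short lift at $y$.
\item If $\bar d(g\bar y',\bar y')\leq3\kappa$ and $\dot d(y,y')\leq\kappa$, then the short lifts of $g$ at $y$ and at $y'$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be an apex. Its stabilizer in $\Gamma$ lies in $N$, so no preimage of $g$ fixes $v$. Hence
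\[
2\rho\leq\bar d(g\bar v,\bar v)\leq2\dot d(v,y)+3\kappa.
\]
Thus $y$ is at distance at least $\rho/2$ from every apex, and $(1)$ follows from $(2)$ of Theorem~\ref{theorem=SC}. A short lift exists by the definition of $\bar d$, which gives $(2)$. The short lift at $y'$ moves $y$ by less than $6\kappa<\rho/10$, which gives $(3)$.
\end{proof}

For $x\in\dot X$, set $B(x)=\{g\in G:\bar d(g\bar x,\bar x)\leq\kappa\}$. In $(2)$ of the next proposition, it is important that the displacement of $t$ is \textit{not} restricted.

\begin{proposition}\label{proposition=Lift}
Assume that $B(x)\neq\{1\}$. Then there is a map $\sigma\colon B(x)\to\Gamma$ with $\pi\circ\sigma=\mathrm{id}$ and with the following properties.
\begin{enumerate}[$(1)$]
\item If $g,h,gh\in B(x)$, then $\sigma(gh)=\sigma(g)\sigma(h)$.
\item Each $t\in G$ has a preimage $\tilde t\in\Gamma$ such that $\sigma(tgt^{-1})=\tilde t\sigma(g)\tilde t^{-1}$ whenever $g$ and $tgt^{-1}$ both lie in $B(x)$.
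\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma(g)$ be the short lift of $g$ at $x$; in particular $\sigma(1)=1$. The element $\sigma(g)\sigma(h)$ moves $x$ by less than $8\kappa<\rho/10$. Hence $(1)$ follows from $(1)$ of Lemma~\ref{lemma=ShortLift}.

Fix $t\in G$. Join $\bar x$ to $t^{-1}\bar x$ by a path whose length exceeds their distance by at most $\delta_1$. Choose points $\bar x=\bar y_0,\bar y_1,\dots,\bar y_m=t^{-1}\bar x$ on it, with consecutive distances less than $\kappa$. Lift them successively to points $y_0=x,y_1,\dots,y_m$ of $\dot X$ with $\dot d(y_{l-1},y_l)\leq\kappa$. Let $\tilde t$ be a preimage of $t$ with $\tilde ty_m=x$.

Suppose that $g\neq1$ and that $g,tgt^{-1}\in B(x)$. Then $g$ moves both $\bar y_0$ and $\bar y_m$ by at most $\kappa$. By \eqref{eq=Convexity}, it moves every $\bar y_l$ by at most $\kappa+3\delta_1\leq3\kappa$. By repeated use of $(3)$ of Lemma~\ref{lemma=ShortLift}, $\sigma(g)$ is the short lift of $g$ at $y_m$. Therefore $\tilde t\sigma(g)\tilde t^{-1}$ is the short lift of $tgt^{-1}$ at $x$.
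\end{proof}

\begin{lemma}\label{lemma=Radical}
The group $G$ has no non-trivial amenable normal subgroup.
\end{lemma}

\begin{proof}
Let $D$ be an amenable normal subgroup. Its limit set in $\partial\bar X$ is $G$-invariant. By $(3)$ of Lemma~\ref{lemma=Tree} and $(2)$ of Proposition~\ref{proposition=Hyperbolic}, the orbits of $D$ are bounded. Hence some $\bar x\in\bar X$ is moved by at most $c\delta_1$ by all elements of $D$. By normality, the same holds for the points $\alpha^{\pm e}\bar x$.

As $e\to\infty$, the products $(\alpha^{\pm e}\bar x,\alpha^{\pm e}\bar o)_{\bar o}$ tend to infinity. So $(2)$ of Lemma~\ref{lemma=Tree} gives $(\alpha^{-e}\bar x,\alpha^e\bar x)_{\bar o}\leq(c+2)\delta_1$ for large $e$. By \eqref{eq=Convexity}, every element of $D$ moves $\bar o$ by at most $(3c+6)\delta_1\leq\kappa$. By normality again, the same bound holds at the image of every vertex of $X$.

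Suppose that $g\in D\setminus\{1\}$. Adjacent vertices of $X$ are at distance at most $\eta\leq\kappa$. By $(3)$ of Lemma~\ref{lemma=ShortLift}, a single element $\gamma\neq1$ is the short lift of $g$ at all vertices. Since $H_0$ is malnormal in $\Gamma$, there is a translate $P$ of $X_0$ with $\gamma P\neq P$. Then $\mathrm{pr}_P(\gamma P)$ is a point $p$. By $(1)$ of Lemma~\ref{lemma=Tree}, every vertex $y$ of $P$ satisfies $d(y,p)\leq2\dot d(y,\gamma y)<8\kappa$. This is absurd, because $P$ is unbounded.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of $(3)$ of Theorem~$\ref{mtheorem=Main}$]
Suppose that $k$-markings $T_i$ of $G$ converge to a marking $T$ of an amenable group $\Lambda\leqslant G^{\U}$. Set $\Theta=\Lambda^{**}$. Each $T_i$ generates $G$, so $\varphi$ induces a surjection $\Lambda\twoheadrightarrow A$. By \eqref{eq=A}, there are $u,v\in\Theta$ whose images in $A$ do not commute.

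\textit{Step 1. The group $\Theta$ lifts to $\Gamma^{\U}$.} Apply Proposition~\ref{proposition=Key} to the action of $G$ on $\bar X$. As $2c\delta_1\leq\kappa$, we obtain points $x_i\in\dot X$ such that every $b\in\Theta$ satisfies $b_i\in B(x_i)$ for almost every $i$. In particular, $B(x_i)\neq\{1\}$ for almost every $i$.

Apply Proposition~\ref{proposition=Lift} coordinatewise. We obtain an injective homomorphism $\sigma\colon\Theta\to\Gamma^{\U}$ that is a section of $\pi$. We also obtain, for each $t\in T$, a lift $\tilde t\in\Gamma^{\U}$ such that
\begin{equation}\label{eq=Equivariance}
\tilde t\sigma(b)\tilde t^{-1}=\sigma(tbt^{-1})\quad\textrm{for all }b\in\Theta.
\end{equation}

\textit{Step 2. All lifts lie in one building block.} For almost every $i$, the group $\langle\sigma(u)_i,\sigma(v)_i\rangle$ maps under $\varphi$ onto a non-abelian $3$-group. So it is neither cyclic nor dihedral. By Lemma~\ref{lemma=FreeProduct}, it lies in a conjugate $L_i$ of some factor $H_{n_i}$. Here $n_i\geq1$, because $\varphi$ is trivial on $H_{-1}$ and $H_0$.

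The same reasoning applies to the triple $\sigma(u),\sigma(v),\sigma(b)$ for any $b\in\Theta$. Distinct conjugates of factors intersect trivially, so $\sigma(b)_i\in L_i$ for almost every $i$. By \eqref{eq=Equivariance} with $b=u$, and by malnormality of $L_i$, we also have $\tilde t_i\in L_i$ for all $t\in T$ and almost every $i$.

\textit{Step 3. The indices $n_i$ are bounded.} Since $\Theta$ is amenable, there is a non-trivial reduced word $r$ with $r(u,v)=1$. Then $r(\sigma(u)_i,\sigma(v)_i)=1$ for almost every $i$. Conjugate this pair into $H_{n_i}$ and project it to $Q_{n_i}$. The resulting two elements have non-commuting images in $A$. By Lemma~\ref{lemma=Girth}, $n_i<n(r)$ for almost every $i$. Hence there is a fixed $e$ such that almost every $L_i$ can be regarded as a subgroup of $\mathrm{GL}(e,\mathbb{R})$.

\textit{Step 4. The group $G$ has a non-trivial amenable normal subgroup.} By Steps 2 and 3, $\Theta$ embeds into $\mathrm{GL}(e,\mathbb{R}^{\U})$. In characteristic zero, the Tits alternative holds without finite generation \cite[Theorem~1]{Tits}. Thus $\Theta$ is virtually solvable. It therefore has a non-trivial characteristic subgroup $\Xi$ that is finite or abelian. Namely, take $\Theta$ itself if its solvable radical is trivial, and otherwise take the last non-trivial derived subgroup of the radical. The subgroup $\Xi$ is normal in $\Lambda$.

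Suppose first that $\Xi$ is finite. Then, for almost every $i$, the set $\{b_i:b\in\Xi\}$ is a non-trivial finite subgroup normalized by $T_i$, and hence normal in $G$.

Suppose next that $\Xi$ is abelian, and take $z\in\Xi\setminus\{1\}$. By \eqref{eq=Equivariance}, all conjugates of $\sigma(z)$ by words in the $\tilde t^{\pm1}$ lie in $\sigma(\Xi)$, so they commute. We may therefore fix an index $i$ such that
\begin{itemize}
\item $\sigma(z)_i$ and all the $\tilde t_i$ lie in $L_i\leqslant\mathrm{GL}(e,\mathbb{R})$;
\item their images under $\pi$ are, respectively, $z_i\neq1$ and the entries of $T_i$;
\item the conjugates of $\sigma(z)_i$ by words of length at most $e^2$ in the $\tilde t_i^{\pm1}$ commute with one another.
\end{itemize}
Let $V_l$ be the linear span of the conjugates of the matrix $\sigma(z)_i$ by words of length at most $l$. These spaces increase with $l$, and have dimensions between $1$ and $e^2$. So $V_l=V_{l+1}$ for some $l<e^2$. This $V_l$ is invariant under conjugation by all $\tilde t_i^{\pm1}$, and it consists of commuting matrices. Hence the conjugates of $\sigma(z)_i$ by \textit{all} words in the $\tilde t_i^{\pm1}$ commute. Since $T_i$ generates $G$, the normal closure of $z_i$ in $G$ is abelian.

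In both cases we contradict Lemma~\ref{lemma=Radical}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{mcorollary=Main}$ and Theorem~$\ref{theorem=Intro}$]
Let $G$ be as in Theorem~\ref{mtheorem=Main}. By $(1)$ and $(2)$ there, $G$ has non-uniform exponential growth. By \eqref{eq=Folner}, it is not uniformly non-amenable. By $(3)$, it preforms no amenable group, and in particular no group of subexponential growth.

There are continuum many isomorphism classes of finitely generated groups $K$, and each $G$ contains only countably many of them. Varying $K$, we obtain continuum many groups $G$.
\end{proof}

\begin{remark}
The construction uses infinitely many building blocks and infinitely many relators. We do not know whether a finitely presented group can satisfy $(2)$ and $(3)$ of Theorem~\ref{mtheorem=Main}.
\end{remark}

\begin{thebibliography}{CCMT15}

\bibitem[ABL$^+$05]{ABLRSV} G.~N.~Arzhantseva, J.~Burillo, M.~Lustig, L.~Reeves, H.~Short and E.~Ventura, \emph{Uniform non-amenability}, Adv. Math. \textbf{197} (2005), 499--522.

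\bibitem[Bar03]{Bartholdi} L.~Bartholdi, \emph{A Wilson group of non-uniformly exponential growth}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 549--554.

\bibitem[BE12]{BEGrowth} L.~Bartholdi and A.~Erschler, \emph{Growth of permutational extensions}, Invent. Math. \textbf{189} (2012), 431--455.

\bibitem[BE15]{BEOrder} L.~Bartholdi and A.~Erschler, \emph{Ordering the space of finitely generated groups}, Ann. Inst. Fourier \textbf{65} (2015), 2091--2144.

\bibitem[BF21]{BF} E.~Breuillard and K.~Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier \textbf{71} (2021), 317--391.

\bibitem[BH99]{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CCMT15]{CCMT} P.-E.~Caprace, Y.~Cornulier, N.~Monod and R.~Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. \textbf{17} (2015), 2903--2947.

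\bibitem[CF10]{CF} P.-E.~Caprace and K.~Fujiwara, \emph{Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups}, Geom. Funct. Anal. \textbf{19} (2010), 1296--1319.

\bibitem[CDP90]{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[Cou16]{Coulon} R.~Coulon, \emph{Partial periodic quotients of groups acting on a hyperbolic space}, Ann. Inst. Fourier \textbf{66} (2016), 1773--1857.

\bibitem[DGO17]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem[DG08]{DelzantGromov} T.~Delzant and M.~Gromov, \emph{Courbure m\'esoscopique et th\'eorie de la toute petite simplification}, J. Topol. \textbf{1} (2008), 804--836.

\bibitem[Gri84]{Grigorchuk} R.~I.~Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

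\bibitem[Hul16]{Hull} M.~Hull, \emph{Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. \textbf{10} (2016), 1077--1119.

\bibitem[LS]{LS} X.~Legaspi and M.~Steenbock, \emph{Uniform growth in small cancellation groups}, preprint.

\bibitem[MO19]{MinasyanOsin} A.~Minasyan and D.~Osin, \emph{Acylindrically hyperbolic groups with exotic properties}, J. Algebra \textbf{522} (2019), 218--235.

\bibitem[Osi02]{OsinWeak} D.~Osin, \emph{Weakly amenable groups}, Contemp. Math. \textbf{298} (2002), 105--113.

\bibitem[Osi16]{OsinAcyl} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem[Pau91]{Paulin} F.~Paulin, \emph{Outer automorphisms of hyperbolic groups and small actions on $\mathbb{R}$-trees}, in: Arboreal group theory, Springer, 1991, 331--343.

\bibitem[RZ10]{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

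\bibitem[SS26a]{SSDecay} R.~Sauer and E.~Schesler, \emph{Non-uniform exponential growth and the decay of growth rates in growing dimensions}, arXiv:2605.30163.

\bibitem[SS26b]{SSAcyl} R.~Sauer and E.~Schesler, \emph{An acylindrically hyperbolic group of non-uniform exponential growth}, arXiv:2606.15945.

\bibitem[Ser80]{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sis18]{Sisto} A.~Sisto, \emph{Contracting elements and random walks}, J. Reine Angew. Math. \textbf{742} (2018), 79--114.

\bibitem[Tit72]{Tits} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem[Wil04]{Wilson} J.~S.~Wilson, \emph{On exponential growth and uniformly exponential growth for groups}, Invent. Math. \textbf{155} (2004), 287--303.

\end{thebibliography}

\end{document}
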